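# Exact attractive branch of the two-dimensional Fermi polaron at strong binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the attractive branch of the injection spectrum of an impurity in a two-dimensional Fermi gas at zero temperature and large binding energy $\varepsilon_B$. The impurity may have any finite mass at least that of the fermions, and the number of particle-hole pairs is not restricted. We prove that, up to a power of $\varepsilon_F/\varepsilon_B$, the branch is the spectrum of a structureless dimer and a hole, with an interaction fixed by the atom-dimer scattering length. This gives an expansion to all orders in $1/\ln(\varepsilon_B/\varepsilon_F)$. For equal masses the ladder approximation places 99.5% of the branch in a polaron pole. In the exact theory the share of any pole tends to zero, and the limiting line is a flat band of width $\varepsilon_F/2$.

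---

An impurity in a Fermi sea is a standard test of many-body methods, realized both with cold atoms [1] and with excitons in doped semiconductors [2]. Schmidt, Enss, Pietilä and Demler [3] computed its two-dimensional spectral function in the ladder approximation, which is equivalent to a variational state with one particle-hole pair [4,5]. They found a repulsive polaron, a sharp attractive polaron and a weak molecule-hole continuum between the two. This picture remains the usual description of the degenerate gas, including at low density [6,7].

Its accuracy at strong binding is less clear, because the ground state is then a dressed molecule [8]. In three dimensions the energy of such a molecule is known to approach that of a pointlike particle with the atom-dimer scattering length [9]. A golden-rule treatment of trion absorption gives a continuum instead of a pole, but omits all final-state interactions [10]. The virial expansion controls the line shape only at high temperature [7]. Closest to our work, Pimenov and Goldstein [11] summed a class of diagrams suited to heavy impurities and argued that the attractive pole is spurious at large binding.

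Rigorous work has concerned energies. It includes stability for mass ratios above 1.225 [12], the weak-coupling ground state [13], and a bound for equal masses that grows with the number of fermions [14].

Here we obtain the attractive branch with controlled errors, including the equal-mass case of Ref. [3]. We prove the absence of a dominant pole anticipated in Ref. [11]. We also identify the effective model behind the line shape and all of its logarithmic corrections.

We set $\hbar=2m=k_F=\varepsilon_F=1$ and $B=\varepsilon_B/\varepsilon_F$. The impurity has mass $Mm$ with $1\le M<\infty$, and we abbreviate

$$s=\frac1M,\quad \beta=\frac{M}{M+1},\quad \nu=\frac{M+2}{M+1},\quad n=\frac1{4\pi},\quad \kappa=n\beta .$$

We work in infinite volume, in the particle-hole Fock space over the Fermi sea $|0\rangle$. With $\int_k=\int d^2k/(2\pi)^2$, let $c(f)=\int_k f(k)c_k$ and $c^\dagger(f)=\int_k f(k)c_k^\dagger$. Both have norm $\|f\|_2=(\int_k|f|^2)^{1/2}$. Put $V_\Lambda=c(1_{k<\Lambda})$ and $V=V_\infty$.

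Let $H_b$ and $P$ be the energy and momentum of the bath relative to $|0\rangle$. At total momentum $q$ the impurity coordinate can be eliminated. With $Q=q-P$ and $h_M=Q^2/M+H_b$, the Hamiltonian is

$$\mathcal H=\lim_{k_c\to\infty}\big(h_M-g_cV_{k_c}^\dagger V_{k_c}\big),\qquad \frac1{g_c}=\int_{k<k_c}\frac1{(1+s)k^2+B}. \tag{1}$$

The spectral function is $\mathcal A(q,\omega)=2\,\mathrm{Im}\,G(q,\omega+i0)$, where $G(q,z)=\langle0|(\mathcal H-z)^{-1}|0\rangle$.

***Dimer propagator.*** Binding one fermion leaves a hole in the state $v=V|0\rangle$, with $\|v\|^2=n$. The free energy operator of the dimer and the bath is $d=h_{M+1}$. Exchange of the bound fermion with the bath is described by

$$X_M(z)=\int_k\!\int_l c_l^\dagger\,\frac{1}{(Q-k-l)^2/M+H_b+k^2+l^2-z}\,c_k . \tag{2}$$

With $\ell(x)=B\ln(1+x/B)$, the resolvent formula for contact interactions [15] gives the exact relation

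$$G(q,z)=\frac1{sq^2-z}+\frac{B}{\kappa}\,\frac{\langle v,L(z+B)^{-1}v\rangle}{(sq^2-z)^2},\qquad L(\zeta)=\ell(d-\zeta)+\frac B\kappa X_M(\zeta-B). \tag{3}$$

At low momenta the exchange term is a contact repulsion of strength $1/\kappa$, which is the Born value of the atom-dimer interaction. Scattering to momenta above a scale $\Lambda$ reduces it to

$$g_\Lambda=\min_\chi\Big\{\int_k\ell(\nu k^2)\chi^2+\frac1\kappa\langle\delta+\chi,F(\delta+\chi)\rangle\Big\},\qquad F(k,l)=\frac{B}{B+k^2+l^2+s(k+l)^2}. \tag{4}$$

Here $\chi$ is real, radial and supported in $k>\Lambda$, and $\delta$ is the point mass at $k=0$ with $\int_k\delta=1$. We show below that

$$\frac1{g_\Lambda}=\frac1{4\pi\nu}\ln\frac1{\Lambda^2a_{\rm ad}^2}+O(\Lambda^2/B), \tag{5}$$

where $a_{\rm ad}\sqrt B$ depends only on $M$.

The minimizer solves the zero-energy Skorniakov–Ter-Martirosian equation, so $a_{\rm ad}$ is the atom-dimer scattering length. For $M=1$ its published value is $1.26\,a_{2D}$ [16], where $a_{2D}^2=2/B$. Our expansion parameter is

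$$g=\frac{4\pi\nu}{\ln(\nu/a_{\rm ad}^2)},\qquad\text{so that }\ g\simeq\frac{6\pi}{\ln(0.47B)}\ \text{ for }M=1 .$$

***Attractive branch and its weight.*** A free dimer and a hole at $k$ have energy $-B+e(k)$. We define

$$e(k)=sq^2-\beta(k-sq)^2,\qquad \Pi(\zeta)=\int_{k<1}\frac1{e(k)-\zeta},$$

$$u_\zeta=V(d-\zeta)^{-1}v,\qquad \mathcal M=\frac{\ln(h_{M+2}-\zeta)}{4\pi\nu}+X_{M+1}(\zeta).$$

**Theorem.** Fix $M\ge1$ and $\gamma<1/6$, and put $\Lambda=B^{1/6}$. As $B\to\infty$ the following hold, uniformly for bounded $q$ and for $\zeta$ in compact subsets of the upper half-plane.

(a) The Green's function reduces to that of a pointlike dimer:

$$B\,G(q,-B+\zeta)=1+\frac{\mathcal G(\zeta)}{\kappa}+O(B^{-\gamma}),\qquad \mathcal G(\zeta)=\big\langle v,(d+g_\Lambda V_\Lambda^\dagger V_\Lambda-\zeta)^{-1}v\big\rangle. \tag{6}$$

(b) For every $p\ge1$,

$$\mathcal G(\zeta)=\Pi(\zeta)-\sum_{j=1}^{p}g^j\,\langle u_{\bar\zeta},\mathcal M^{j-1}u_\zeta\rangle+O(g^{p+1}). \tag{7}$$

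The coefficients are finite and independent of $B$.

(c) The spectrum of $\mathcal H$ lies above $-B-\lambda$, where $\lambda$ depends only on $M$. The weight of the attractive branch is

$$W=\int_{-\infty}^{-B/2}\frac{d\omega}{2\pi}\,\mathcal A(q,\omega)=\frac{1+s}{B}\,[1+o(1)].$$

The proof is in the Supplementary Material. The imaginary part of Eq. (6) is the spectrum measured with Lorentzian resolution $\mathrm{Im}\,\zeta$. The first coefficient in Eq. (7) is a $2\times2$ Gram determinant, and gives

$$\mathcal G=\Pi+g\,(\Pi^2-n\Pi')+O(g^2). \tag{8}$$

The two corrections are the dimer-hole attraction and the mean-field shift $gn$.

Convergence of Stieltjes transforms implies convergence of the measures on bounded intervals, and by (c) no weight escapes. The normalized branch therefore converges weakly to the distribution of $e(k)$, with $k$ uniform in the Fermi disk. That distribution has no atoms. Hence **any pole in the attractive branch has a residue $Z$ with $Z/W\to0$.**

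At $q=0$ we have $\Pi=(4\pi\beta)^{-1}\ln[\zeta/(\zeta+\beta)]$. For $x=\omega+B$ inside the band $-\beta<x<0$, the boundary values of the two terms in Eq. (8) give the profile

$$\frac{2\pi}{\beta^2B}\Big[1+\frac{g}{2\pi\beta}\ln\frac{|x|}{\beta+x}\Big]. \tag{9}$$

This is a flat band with an enhanced lower edge. As a check, the formal limit $M\to\infty$ reproduces the first-order term of the Fermi-edge power law $(1+x)^{-2/\ln B}$ [17].

The ladder approximation has a different limit. Near $\omega=-B$ the $T$-matrix of Ref. [3] becomes $-(B/\kappa)[e(k)+n/\kappa-\zeta]^{-1}$. The Dyson equation then gives Eq. (6) with $\mathcal G$ replaced by

$$\mathcal G_{\rm lad}=\frac{\tilde\Pi}{1-\tilde\Pi/\kappa},\qquad \tilde\Pi=\Pi(\zeta-n/\kappa).$$

At $q=0$ this has the known pole [5,6] at $\zeta=1/\beta-\beta/(1-e^{-\beta^2})$. The pole carries the fraction $[\beta^2/2\sinh(\beta^2/2)]^2$ of $W$. For equal masses its position is $-0.26$ and the fraction is $0.995$.

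Comparison with Eq. (8) shows the origin of the error. The ladder binds the hole to the dimer with the Born coupling $1/\kappa$, whereas the true coupling $g$ tends to zero.

***Radiofrequency line shape.*** For equal masses and a balanced, noninteracting initial mixture, the inverse rf rate is $I_{\rm rf}(\omega)=\Omega_{\rm rf}^2\int_{q<1}\mathcal A(q,\omega+q^2)$ [3]. In the limit the detuning is $-B-(k-q)^2/2$, with $k$ and $q$ independent and uniform in the Fermi disk. The distribution of $k-q$ is given by the overlap area of two disks. Restoring units, the lower line converges weakly to

$$I_{\rm rf}(\omega)=\frac{4\Omega_{\rm rf}^2k_F^2}{\pi\varepsilon_B}\Big[\arccos r-r\sqrt{1-r^2}\Big],\qquad r^2=-\frac{\omega+\varepsilon_B}{2\varepsilon_F}\in[0,1]. \tag{10}$$

The line has its maximum and a sharp edge at the two-body binding energy. Its centroid lies $\varepsilon_F/2$ lower.

***Relation to experiments.*** Since $V_\Lambda v=0$, the centroid and variance of the spectrum of $\mathcal G$ do not depend on $g_\Lambda$. For equal masses and $q=0$ the centroid is $-0.25$, very close to the ladder pole. A measurement of the mean line position therefore hardly tests for a quasi-particle. The line shape does.

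The approach to the flat band is slow. For $M=1$ the coefficient of the logarithm in Eq. (9) is $6/\ln(0.47B)$, which is not small in present experiments. We therefore expect a pronounced maximum to persist there. The reduction (6) keeps all of these logarithms.

We have not estimated the constants in the error terms, and the theorem does not apply to data with $B$ of order one. It also does not resolve threshold singularities, exclude a pole of vanishing relative weight, or cover $M<1$.

In conclusion, the attractive branch at strong binding is the spectrum of a weakly repulsive dimer accompanied by a hole. Beyond the binding energy and the masses, its shape depends on a single three-body length. A numerical solution of the reduced model would show how the polaron peak dissolves as the binding increases.

## Supplementary material

Let $N$ be the number of particles and holes, and let $K=\sum_i|k_i^2-1|$ be their excitation energy. With $j$ fermions removed, $H_b=K-j$. We put $E=1+K+Q^2$. Since $|P|\le N\sqrt{1+K}$,

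$$E\le C(1+N)^2(1+K). \tag{11}$$

Constants $C,c>0$ may depend on $M$, on fixed exponents, on the bound for $q$ and on the compact set of $\zeta$. They never depend on $B$, which is taken large.

***Exchange operator.*** Let $y\in\mathbb R^2$ be Gaussian with variance $2s\tau$ per component, and let $f(k)=e^{-\tau k^2-iy\cdot k}$. A Laplace transform of the denominator in Eq. (2) gives, for $\mathrm{Re}\,z\le-4$,

$$X_M(z)=\int_0^\infty d\tau\,e^{\tau z}X^\tau,\qquad X^\tau=\big\langle c^\dagger(f)\,e^{iy\cdot Q-\tau H_b}\,c(f)\big\rangle_y . \tag{12}$$

Let $X_{M,\Lambda}$ be the same operator restricted to $k,l<\Lambda$. Let $1_j$ project on $2^j\le1+K<2^{j+1}$.

**Lemma 1.** Suppose at most two fermions are removed. Let $\mathrm{Re}\,z\le-4$, or let $z$ lie in a compact subset of the upper half-plane. Then, uniformly in $\Lambda\le\infty$,

$$\|1_iX_{M,\Lambda}(z)1_j\|\le C\,2^{-|i-j|/2}.$$

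*Proof.* The pull-through identity

$$e^{-\tau H_b/2}c(f)=c(fe^{\tau k^2/2})\,e^{-\tau H_b/2}$$

moves the energy factors in Eq. (12) to the outside. There they contribute $e^{-c\tau(2^i+2^j)}$.

On the range of $1_j$ only momenta with $k^2<2^{j+1}$ can be annihilated. Thus $\|c(\tilde f)1_j\|\le C2^{j/2}$ whenever $|\tilde f|\le1$. Integration over $\tau$ gives $C2^{(i+j)/2}/(2^i+2^j)$.

In the second case, integrate along $\tau=|\tau|e^{i\theta}$. Choose $\theta<\pi/2$ so that $\mathrm{Re}[\tau(x-z)]\ge c|\tau|(x+4)$ for all $x\ge-3$. The complex Gaussian weight has total variation $1/\cos\theta$, and the same estimates apply. ∎

For $0\le\sigma<1/2$, it follows that $X_{M,\Lambda}$ is uniformly bounded in the norm $\|(1+K)^\sigma\cdot\|$. The blocks of $X_M-X_{M,\Lambda}$ vanish unless $2^{\max(i,j)+1}>\Lambda^2$. This difference is therefore $O(\Lambda^{-2(\sigma-\sigma')})$ from exponent $\sigma$ to any exponent $0\le\sigma'<\sigma$.

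To construct $\mathcal H$, put $\Phi_c(z)=1/g_c-V_{k_c}(h_M-z)^{-1}V_{k_c}^\dagger$. We use Theorem 4.2 of Ref. [15]. It assumes that, at one $z<0$, three conditions hold:

- $V_{k_c}(h_M-z)^{-1}$ converges in norm.
- $\Phi_c(z)$ converges on a core of a self-adjoint operator $\Phi(z)$.
- $\Phi_c(z)\ge c>0$.

It concludes that the limit (1) exists in the strong resolvent sense, and that

$$(\mathcal H-z)^{-1}=(h_M-z)^{-1}+(h_M-z)^{-1}V^\dagger\Phi(z)^{-1}V(h_M-z)^{-1}.$$

The first condition follows from $\|c(\tilde f)1_j\|\le C2^{j/2}$. For the other two, anticommute the fermion operators:

$$\Phi_c=\frac1{g_c}-\int_{k<k_c}\frac1{s(Q-k)^2+k^2+H_b-z}+X_{M,k_c}(z).$$

On vectors with bounded $E$ this converges to $\Phi(z)=(\kappa/B)L(z+B)$. By rearrangement, the integral is at most its value at $Q=0$, $H_b=-1$. Lemma 1 then gives $\Phi_c\ge\kappa\ln[(|z|-1)/B]-C$ for large $k_c$, which is positive for large $|z|$.

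This proves Eq. (3) for very negative $z$. It extends by analyticity, using the invertibility of $L$ shown below.

***Gaussian inequality.*** Exchange is attractive in odd partial waves, and the next lemma bounds this attraction. The separation into even and odd kernels follows Refs. [12,18]. We apply it after removing a positive rank-one term, which controls small momenta.

**Lemma 2.** Let $0<s\le1$, $Q\in\mathbb R^2$ and $T_\tau(k,l)=e^{-\tau[s(Q-k-l)^2+k^2+l^2]}$. For $\psi=\alpha\delta+\phi$ with $\alpha\in\mathbb C$ and $\phi\in L^2$,

$$\langle\psi,T_\tau\psi\rangle\ge-0.95\,\frac\kappa\tau\int_k(1-e^{-\tau k^2})|\phi|^2 .$$

*Proof.* By scaling, take $\tau=1$. Put $w=1-e^{-k^2}$ and $a=2(1+s)\le4$. With $t(k)=e^{-(1+s)k^2+2sQ\cdot k-sQ^2/2}$,

$$T_1=t(k)t(l)\Big[1-2\int_0^sdb\;k\cdot l\;e^{-2bk\cdot l}\Big].$$

The first term is a positive kernel, and the second does not involve $\alpha$. Define

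$$k_b=\frac{sQ}{1+s+b},\qquad \hat k=k-k_b,\qquad \Theta(b)=sQ^2\Big(1-\frac{2s}{1+s+b}\Big).$$

Then $\Theta\ge0$ because $s\le1$. Also $\Theta'=2k_b^2$, so $\Theta$ is increasing and concave. Completing the square gives

$$t(k)t(l)e^{-2bk\cdot l}=e^{-\Theta}\,e^{-a(\hat k^2+\hat l^2)/2}\,e^{-2b\hat k\cdot\hat l}.$$

The kernel $k\cdot l\,\sinh(2b\hat k\cdot\hat l)$ is a product of positive kernels and enters with a plus sign. Dropping it,

$$\langle\psi,T_1\psi\rangle\ge-2\int_0^sdb\,e^{-\Theta}\langle\phi,Y_b\phi\rangle,\qquad Y_b=k\cdot l\;e^{-a(\hat k^2+\hat l^2)/2}\cosh(2b\hat k\cdot\hat l).$$

We split $\cosh=1+(\cosh-1)$ and bound the norm of each part of $w^{-1/2}Y_bw^{-1/2}$.

The first part has rank two. Its norm is $(\kappa/2)\max_{|\mathbf e|=1}\langle(\mathbf e\cdot k)^2/w\rangle$, where the average has weight proportional to $e^{-a\hat k^2}$. We use $1/w\le1+e^{-k^2/2}/k^2$. The first summand contributes at most $k_b^2+1/(2a)$.

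For the second summand, write $1/k^2=\int_0^\infty e^{-xk^2}dx$ and put $\eta=a^2k_b^2/(a+\tfrac12)$. Its maximum over $\mathbf e$ is

$$\frac{a}{a+\frac12}\,e^{-\eta/2a}\Big[1-\frac{1-e^{-\eta}}{2\eta}\Big]\le\frac89\cdot\frac{8}{8+\eta}\cdot\frac{1+2\eta}{2+2\eta}\le0.6 .$$

The last step is the inequality $0.675\eta^2-1.925\eta+1.4\ge0$, whose discriminant is negative.

The second part is positive, so its norm is at most its trace. With $k^2/w\le1+k^2$ and $\rho=b/(1+s)\le\tfrac12$, the trace is at most

$$\frac\kappa2\Big\{\frac{(1+k_b^2)\rho^2}{1-\rho^2}+\frac1a\Big[\frac{1+\rho^2}{(1-\rho^2)^2}-1\Big]\Big\}.$$

Together these give $2Y_b\le\kappa(\alpha_0+\alpha_1k_b^2)\,w$, where

$$\alpha_1=\frac1{1-\rho^2},\qquad \alpha_0=0.6+\frac{\rho^2}{1-\rho^2}+\frac1a\Big[\frac{1+\rho^2}{(1-\rho^2)^2}-\frac12\Big].$$

Both coefficients increase with $b$. Since $s/a\le1/4$, their integrals satisfy

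$$\frac1s\int_0^s\alpha_1\,db\le\ln3<1.1,\qquad \int_0^s\alpha_0\,db\le0.6+(\ln3-1)+\frac5{24}<0.91 .$$

The functions $e^{-\Theta}$ and $k_b^2e^{-\Theta}$ decrease. Put $\Delta=\Theta(s)-\Theta(0)$, so that $\Theta(b)\ge\Delta b/s$ by concavity. Chebyshev's integral inequality and $\Theta'=2k_b^2$ give

$$\int_0^sdb\,e^{-\Theta}(\alpha_0+\alpha_1k_b^2)\le(0.91+0.55\Delta)\,\frac{1-e^{-\Delta}}\Delta .$$

The convex function $\Delta/(1-e^{-\Delta})$ lies above its tangent at $\Delta=\ln2$, and hence above $0.96+0.61\Delta$. The right side is therefore at most $\max(0.91/0.96,\,0.55/0.61)<0.95$. ∎

***Lower bound in the Fermi sea.*** In Eq. (12), replace $f$ by the function $f^\flat$ that equals $1$ for $k<10$ and $f$ otherwise. Call the result $X^{\tau\flat}$. We have $\|f-f^\flat\|_2\le C(\tau+|y|)$ and $\|f\|_2=(8\pi\tau)^{-1/2}$. Thus $\|X^\tau-X^{\tau\flat}\|\le Ce^{3\tau}$ when one fermion is removed.

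In the intermediate state, $H_b$ and $Q$ are commuting multiplication operators. Lemma 2 therefore applies pointwise to $\psi=(V_{10}\xi)\,\delta+1_{k>10}\,c_k\xi$. It yields

$$X^{\tau\flat}\ge-0.95\,\frac\kappa\tau\,e^{-\tau H_b}\sum_{k_i>10}\big(e^{\tau k_i^2}-1\big).$$

For $k>10$ we have $e^{\tau k^2}-1\le\frac{100}{99}e^\tau(e^{\tau(k^2-1)}-1)$. The function $e^x-1$ is superadditive, and $H_b=K-1$. Hence

$$X^{\tau\flat}\ge-0.96\,\frac\kappa\tau\,e^{2\tau}(1-e^{-\tau K}).$$

Integrate against $e^{-\tau(B+\lambda)}$ with $\lambda\ge2$. Using $d+\lambda\ge K+1$, we find

$$L(-\lambda)\ge\ell(d+\lambda)-0.96\,\ell(K)-C_0\ge0.04\,\ell(d+\lambda)-C_0, \tag{13}$$

with $C_0$ independent of $\lambda$, $q$ and $B$.

Now fix $\lambda$ so large that $L(-\lambda)\ge0.02\,\ell(d+\lambda)$ for all large $B$. Since $L$ decreases along the real axis, the resolvent of $\mathcal H$ is analytic below $-B-\lambda$. This proves the first statement of (c).

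Define the dual norms $\|\xi\|_\pm=\|\ell(d+\lambda)^{\pm1/2}\xi\|$, and let $\vartheta=\arg(\zeta+\lambda)$. The resolvent identity gives

$$L(\zeta)-L(-\lambda)=-\frac B\kappa(\zeta+\lambda)\,V(h_M+B+\lambda)^{-1}(h_M+B-\zeta)^{-1}V^\dagger .$$

Hence $\mathrm{Re}[ie^{-i\vartheta}L(\zeta)]\ge\sin\vartheta\,L(-\lambda)$. By the Lax–Milgram lemma, $L(\zeta)$ is invertible for $\mathrm{Im}\,\zeta>0$, and

$$\|L(\zeta)^{-1}\xi\|_+\le C\|\xi\|_- . \tag{14}$$

***Atom-dimer coupling.*** Rescale $k=\sqrt B\,p$ and put $\varepsilon=\Lambda/\sqrt B$. On radial functions, $F$ acts through its angular average

$$\bar F(p,p')=\big\{[1+(1+s)(p^2+p'^2)]^2-4s^2p^2p'^2\big\}^{-1/2}.$$

This kernel is positive, because only the $\cosh$ part of its Laplace representation survives the average. It is bounded on $L^2$, because $\bar F\le(p^2+p'^2)^{-1}$.

Let $f_0(p)=\bar F(p,0)$. Since $\bar F(0,0)=1$, the kernel $\bar F-f_0\otimes f_0$ is also positive. Write it as $\kappa\langle j(p),j(p')\rangle$ with a vector-valued function $j$. Its diagonal gives $\|j(p)\|^2\le C\min(p^4,p^{-2})$.

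Put $J\chi=\int_pj\chi$ and $D=\ln(1+\nu p^2)$, both on $p>\varepsilon$. The functional in Eq. (4) becomes

$$\langle\chi,(D+J^\dagger J)\chi\rangle+\kappa^{-1}(1+\langle f_0,\chi\rangle)^2 .$$

Minimizing and using the Woodbury identity gives

$$\frac1{g_\Lambda}=\kappa+\int_{p>\varepsilon}\frac{f_0^2}{D}-\big\langle \mathbf b,(1+JD^{-1}J^\dagger)^{-1}\mathbf b\big\rangle,\qquad \mathbf b=\int_{p>\varepsilon}\frac{jf_0}{D}.$$

As $\varepsilon\to0$, both $\mathbf b$ and $JD^{-1}J^\dagger$ converge in norm with error $O(\varepsilon^2)$. The scalar integral equals $(4\pi\nu)^{-1}\ln\varepsilon^{-2}+\text{const}+O(\varepsilon^2)$. This proves Eq. (5).

In the original variables, let $\chi$ be the minimizer and put $\varphi=\kappa^{-1}F(\delta+\chi)$. Then

$$\ell(\nu l^2)\chi(l)+\varphi(l)=0\quad(l>\Lambda),\qquad \varphi(0)=g_\Lambda,\qquad \int_k\ell(\nu k^2)\chi^2\le\frac1\kappa . \tag{15}$$

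***Reduced model and proof of (b).*** Put $R=(d-\zeta)^{-1}$ and

$$\xi_<=(d+g_\Lambda V_\Lambda^\dagger V_\Lambda-\zeta)^{-1}v,\qquad u=V_\Lambda\xi_< .$$

Neither vector contains a particle with $k>\Lambda$. Moreover $V_\Lambda u=0$, because $V_\Lambda^2=0$.

Applying $V_\Lambda$ to $\xi_<=R(v-g_\Lambda V_\Lambda^\dagger u)$ gives

$$\big[g_\Lambda^{-1}+D_\Lambda-X_{M+1,\Lambda}(\zeta)\big]\,g_\Lambda u=u_\zeta,\qquad D_\Lambda=\int_{k<\Lambda}\frac1{\frac{(Q-k)^2}{M+1}+k^2+H_b-\zeta}. \tag{16}$$

The integrand has negative real part only for bounded $k$. Thus $\mathrm{Re}\,D_\Lambda\ge-C$, and $\|(g_\Lambda^{-1}+D_\Lambda)^{-1}\|\le2g_\Lambda$.

Fix $\sigma$ with $3\gamma<\sigma<1/2$ and $\sigma>0$. The exchange operator changes $N$ by $0$ or $\pm2$. Each of these three parts obeys Lemma 1, being a Fourier component of $e^{i\theta N}Xe^{-i\theta N}$. So the exchange operator is bounded also with the weight $2^N(1+K)^\sigma$.

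Since $g_\Lambda\to0$, a Neumann series inverts the bracket in Eq. (16). The inverse has norm at most $Cg_\Lambda$, with or without the weight. Therefore $\|2^N(1+K)^\sigma u\|\le C$. On $u$ we also have $1+K\le\Lambda^2(1+N)$. Together with Eq. (11), this gives

$$\|u\|\le C,\qquad \|E^{1/2}u\|\le C\Lambda^{1-2\sigma}. \tag{17}$$

Write the bracket in Eq. (16) as $g^{-1}-\mathcal M_\Lambda$. Then

$$\mathcal G=\Pi-\langle u_{\bar\zeta},(g^{-1}-\mathcal M_\Lambda)^{-1}u_\zeta\rangle .$$

Completing the square in $D_\Lambda$ gives, for $0<\epsilon_0\le1/2$,

$$\Big|D_\Lambda-\frac1{4\pi\nu}\ln\frac{\nu\Lambda^2}{h_{M+2}-\zeta}\Big|\le C\,(E/\Lambda^2)^{\epsilon_0}.$$

For $E\le\Lambda^2$ the error comes from shifting the disk and expanding the logarithm. For $E>\Lambda^2$ one uses $|D_\Lambda|\le C$.

Now restrict to states with bounded $N$, where $E\le C(1+K)$. Between exponents $1/2>\sigma_1>\sigma_2\ge0$ of $1+K$, the operator $\mathcal M$ is bounded by Lemma 1. By the last estimate, Lemma 1 and Eq. (5), $\mathcal M_\Lambda-\mathcal M$ is bounded there by a negative power of $B$.

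The vector $u_\zeta$ consists of two holes, and each application of $\mathcal M_\Lambda$ raises $N$ by at most two. Using a decreasing sequence of exponents, we find for each $j$ that $\mathcal M^ju_\zeta$ has finite norm. It differs from $\mathcal M_\Lambda^ju_\zeta$ by a negative power of $B$. Finally, $g_\Lambda\le Cg$, and

$$(g^{-1}-\mathcal M_\Lambda)^{-1}=\sum_{j=1}^pg^j\mathcal M_\Lambda^{j-1}+g^p(g^{-1}-\mathcal M_\Lambda)^{-1}\mathcal M_\Lambda^p .$$

This proves (b).

***Reduction and proof of (a).*** We restore the short-distance correlations with the vector

$$\xi=\xi_<+c^\dagger(\chi)u,$$

and evaluate $L(\zeta)\xi$ in three pieces.

*(i) Kinetic term on $\xi_<$.* For $x\ge-1$,

$$|\ell(x-\zeta)-(x-\zeta)|\le CB^{-1/2}(x+\lambda)\,\ell(x+\lambda)^{1/2}.$$

The equation for $\xi_<$ gives $\|(d+\lambda)\xi_<\|\le C\Lambda$. Hence

$$\|\ell(d-\zeta)\xi_<-(d-\zeta)\xi_<\|_-\le C\Lambda B^{-1/2}.$$

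*(ii) Kinetic term on $c^\dagger(\chi)u$.* We have $d\,c_l^\dagger=c_l^\dagger d_l$, where $d_l=(Q-l)^2/(M+1)+H_b+l^2$. For $|l|>\Lambda$,

$$|\ell(d_l-\zeta)-\ell(\nu l^2)|\le C\,\frac{E^{1/2}}{|l|}\,\ell(l^2)^{1/2}\,\ell(d_l+\lambda)^{1/2}.$$

To see this, first let $E\le l^2$. The two arguments then differ by at most $C|l|E^{1/2}$, and $|\ell'|\le C\ell(l^2)/l^2$ between them. If $E>l^2$, the left side is at most $C\ell(d_l+\lambda)$. By concavity, $\ell(d_l+\lambda)\le C(E/l^2)\ell(l^2)$.

Since $u$ has no particles above $\Lambda$, different $l$ contribute orthogonally. Equations (15) and (17) then give

$$\big\|\ell(d-\zeta)c^\dagger(\chi)u-c^\dagger\big(\ell(\nu l^2)\chi\big)u\big\|_-\le C\Lambda^{-2\sigma}.$$

*(iii) Exchange term.* We use Eq. (12). Put $\epsilon=|y|+\sqrt\tau$ and $m_\tau=\sqrt{\ln B}+(\tau B)^{-1/2}$. Then $|f(k)-1|\le\epsilon|k|$. For any vector $\xi'$ we also have

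$$\Big|\int_kf\chi\Big|\le Cm_\tau,\qquad \|c(\bar f)\xi'\|\le Cm_\tau\|\xi'\|_+ . \tag{18}$$

The first bound follows from Eq. (15) and the Cauchy–Schwarz inequality.

For the second, split $\xi'$ at $K=B$. Above this energy, use $\|f\|_2\le C\tau^{-1/2}$ and $\ell(K)\ge B\ln2$. Below it, only $k^2\le B+1$ contributes. The part $k<2$ is bounded. The rest is controlled by Cauchy–Schwarz with weight $k^2-1$, which produces $\sqrt{\ln B}\,\|K^{1/2}\xi'\|$.

Next, anticommutation gives

$$c(f)\xi=c(f)\xi_<+\Big(\int_kf\chi\Big)u-c^\dagger(\chi)\,c(f)u .$$

On $\xi_<$ and on $u$, the operator $c(f)$ acts as $V_\Lambda+c((f-1)1_{k<\Lambda})$. The second term has norm at most $\epsilon\Lambda^2$. Because $V_\Lambda u=0$, we obtain

$$c(f)\xi=\Big(1+\int_kf\chi\Big)u+O(\epsilon\Lambda^2).$$

By Eq. (17), we also have $\|(e^{iy\cdot Q-\tau(H_b-\zeta)}-1)u\|\le Ce^{C\tau}\epsilon\Lambda$.

Insert these estimates in Eq. (12) and pair with $\xi'$. By Eq. (18), the errors are at most

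$$CB\int_0^\infty d\tau\,e^{-\tau(B-C)}\sqrt\tau\,\Lambda^2m_\tau^2\,\|\xi'\|_+\le C\Lambda^2B^{-1/2}\ln B\;\|\xi'\|_+ .$$

The main term is $c^\dagger(\varphi)u$, because $B\int d\tau\,e^{-\tau B}\langle f(l)f(k)\rangle_y=F(l,k)$. The same representation gives $|\varphi(l)-\varphi(0)|\le C|l|B^{-1/2}\sqrt{\ln B}$. For $|l|<\Lambda$ we may thus replace $\varphi(l)$ by $\varphi(0)=g_\Lambda$, within the same error.

Adding the three pieces, we find

$$L\xi-v=\big[(d-\zeta)\xi_<+g_\Lambda V_\Lambda^\dagger u-v\big]+c^\dagger\big([\ell(\nu l^2)\chi+\varphi]\,1_{l>\Lambda}\big)u+\mathcal R,$$

$$\|\mathcal R\|_-\le C\big(\Lambda^{-2\sigma}+\Lambda^2B^{-1/2}\ln B\big).$$

The first bracket vanishes by the definition of $\xi_<$. The second vanishes by Eq. (15).

Since $\langle v,\xi\rangle=\mathcal G$, Eq. (14) yields

$$|\langle v,L^{-1}v\rangle-\mathcal G|\le C\|\mathcal R\|_- .$$

For $\Lambda=B^{1/6}$ the right side is $O(B^{-\sigma/3})$, which is $O(B^{-\gamma})$. Inserting this in Eq. (3) proves (a).

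***Total weight and proof of (c).*** Let $S_B(x)=\langle v,\Phi(Bx)^{-1}v\rangle$, and fix a real $x<-1$. Equation (13), with $\lambda$ replaced by $B(|x|-1)$, gives $\Phi(Bx)\ge c(x)>0$ for large $B$. Equation (12) gives $\|X_M(Bx)v\|\le CB^{-1/2}$. Therefore

$$\Phi(Bx)v=\kappa\ln(-x)\,v+O(B^{-1/2}),\qquad S_B(x)\to\frac{n}{\kappa\ln(-x)} .$$

The functions $S_B$ map the upper half-plane into itself and are analytic on $x<-1-\lambda/B$. By Vitali's theorem they converge throughout the upper half-plane. Their representing measures then converge on bounded intervals.

On $x<0$ the limiting measure is a single atom of mass $n/\kappa=1+s$, located at $x=-1$. By Eq. (3), the spectral measure of $|0\rangle$ at $\omega=Bx<0$ is $B/(sq^2-Bx)^2$ times the measure of $S_B$. Hence $BW\to1+s$. The argument holds along any bounded sequence of momenta, so the convergence is uniform in $q$. This completes the proof. ∎
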